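\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defx}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\ber}{\operatorname{Ber}}

\title[The Super Mumford Form and Non-Renormalization]{On the Super Mumford Form and the Non-Renormalization Theorems in Every Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the order of vanishing at zero momentum of the chiral superstring amplitudes defined by the super Mumford form. We sum over even spin structures, integrate the positions of massless Neveu-Schwarz states over twisted cycles, and work modulo exact forms on moduli space. The order is then at least $6$ in genus two, $7$ in genus three and $8$ in every genus $g\geq4$. For four states the order $8$ is attained in every genus $g\geq4$. These are the chiral forms of the non-renormalization theorems for $R^4$, $D^4R^4$ and $D^6R^4$, and of the statement that there is no such theorem for $D^8R^4$.
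\end{abstract}

\maketitle

\section*{Introduction}

The super Mumford form $\mu$ is the holomorphic ingredient of superstring perturbation theory. Voronov \cite{Vor} constructed it, and Diroff \cite{Dir} gave formulas for it in the presence of punctures, where it is paired with vertex operators to produce scattering amplitudes. The sharpest predictions about these amplitudes concern low energies. The four-graviton amplitude of type II theory is expanded in interactions $R^4,D^4R^4,D^6R^4,D^8R^4,\dots$, of orders $8,12,14,16,\dots$ in the momenta. String duality predicts that the first three receive no contribution above genus one, two and three respectively \cite{GG,GKV,GV}.

Berkovits \cite{Ber} derived such statements by counting zero modes in the pure spinor formalism. Green, Russo and Vanhove \cite{GRV} proposed that genus $g$ always starts at $D^{2g}R^4$, which would suggest that maximal supergravity is finite in four dimensions. Bj\"ornsson and Green \cite{BG} argued instead that the pattern stops at $D^8R^4$. These are physical arguments, and none starts from supermoduli space. There the low energy behavior has been known only up to genus two, by the work of D'Hoker and Phong \cite{DP2}. Their method uses a projection of supermoduli space, and no projection exists for $g\geq3$ \cite{DW,CDN}. Recent work in higher genus concerns the measure itself \cite{FKP2,DFS,Don}.

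In this paper we treat every genus. We multiply all external momenta by a formal parameter $\kappa$ and attach to each contour $c$ for the vertex operators a period $\Pi(c)$ of the chiral amplitude, summed over even spin structures. It is a top form on moduli space, depending on the loop momenta and taken modulo exact forms. Theorem \ref{main} says that
$$
\Pi(c)=O(\kappa^6)\ \ (g=2),\qquad \Pi(c)=O(\kappa^7)\ \ (g=3),\qquad \Pi(c)=O(\kappa^8)\ \ (g\geq4).
$$
It applies to general data for four states, and to any number of states whose momenta and polarizations lie in eight dimensions. Theorem \ref{sharp} says that the coefficient of $\kappa^8$ can be nonzero for every $g\geq4$. A closed string amplitude pairs two chiral ones, so the orders $6,7,8$ correspond to $D^4R^4$, $D^6R^4$ and $D^8R^4$.

These are theorems about chiral amplitudes on smooth curves with even spin structure. We do not treat the odd component, which carries the parity violating terms. Nor do we analyze the boundary of moduli space, which would be needed to pass to the fully integrated amplitude.

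The proof goes through the light-cone gauge. Its coordinates and its agreement with the covariant theory are familiar in physics \cite{Ber0,ADP,Ish}, as is the passage to Green-Schwarz fermions by triality \cite{Man,GSW}; we prove the versions we need. The known defect of this gauge is that it is singular where interaction points collide \cite{GK}. We remove the defect by showing that the genus $g$ scattering equations of \cite{ACS} define an integral complete intersection, so that exactness can be tested near one general solution. Near such a solution the supercharges flowing through the handles make $12$, $14$ or at least $15$ supersymmetries act freely, and each contributes $\kappa^{1/2}$. A similar count of supersymmetries by isotropic loop charges occurs in \cite{BK}.

Section \ref{prelim} fixes definitions. Sections \ref{lc} and \ref{spin} compute the amplitude in light-cone coordinates and sum over spin structures. The main results are at the ends of Sections \ref{susy} and \ref{sharpsec}. Two appendices contain the lemmas on the scattering equations and on the super Mumford isomorphism.

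\section{Chiral Amplitudes and Other Preliminaries}\label{prelim}

\subsection{The Super Mumford Form}
Fix $g\geq2$ and put $N=2g-2$. Let $C$ be a curve of genus $g$ on which no even theta characteristic has a section. If $g\geq3$, assume also that $C$ has no involution. Choose a symplectic basis $A_I,B_I$ of cycles and let $U$ be the germ of Teichm\"uller space at $C$. We normalize the holomorphic differentials by $\oint_{A_I}\varphi_J=2\pi i\delta_{IJ}$ and put $\tau_{IJ}=\oint_{B_I}\varphi_J$.

For an even theta characteristic $\delta$, let $\mathfrak M_\delta$ be the germ of supermoduli space over $U$ and $\omega$ the relative Berezinian of its universal family. Sections of $\omega$ are the same as closed one-forms \cite{RSV}. They have a normalized basis $\hat\varphi_I$ with period matrix $\hat\tau$. As in \cite{Dir}, write $B(\cdot)$ for the Berezinian of cohomology and $\lambda_{j/2}=B(\omega^j)$. The function $1$ and the $\hat\varphi_I$ give a generator $s$ of $\lambda_0\cong\lambda_{1/2}$. Since $\mu$ identifies $\lambda_{1/2}^5$ with $\lambda_{3/2}=\ber\mathfrak M_\delta$, we get a volume form $\Psi_\delta=\mu s^5$.

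\subsection{Chiral Amplitudes}
Give $\C^{10}$ the form $p\cdot p=2p^+p^-+p^\perp\cdot p^\perp$, where $p^\perp\in\C^8$. The external data are $n\geq4$ pairs $k_i,\epsilon_i\in\C^8$ with
$$
k_i\neq0,\qquad k_i\cdot k_i=k_i\cdot\epsilon_i=0,\qquad \textstyle\sum_ik_i=0 .
$$
General data for four states in $\C^{10}$ span seven dimensions, so they have this form after a rotation. The loop momenta are variables $p_1,\dots,p_g\in\C^{10}$.

Let $\mathbb X$ be the formal Gaussian field in $\C^{10}$ with mean $\sum p_I\int\hat\varphi_I$ whose covariance is the logarithm of the super prime form. The mixed differential of this covariance is characterized by having zero $A$-periods and the same singularity as that of $\log(z-z'-\theta\theta')$. The chiral amplitude \cite{DP1} is
$$
\mathcal F_\delta=\Psi_\delta\,e^{p\hat\tau p/2}\,\Big\langle\prod_{i=1}^n\epsilon_i\cdot D\mathbb X\;e^{\kappa k_i\cdot\mathbb X}(z_i|\theta_i)\,[dz_i|d\theta_i]\Big\rangle .
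$$
It is evaluated by Wick's rule without self-contractions and expanded in $\kappa$.

\subsection{Contours and Periods}
Let $\mathcal A$ be the algebra generated by the operators $k_i\cdot p_I$ and $k_i\cdot\partial_{p_I}$. Moving $z_i$ around $A_I$, $B_I$ or $z_j$ changes $\mathcal F_\delta$ by $e^{2\pi i\kappa k_i\cdot p_I}$, $e^{\kappa k_i\cdot\partial_{p_I}}$ or $e^{2\pi i\kappa^2k_i\cdot k_j}$. So $\mathcal F_\delta$ has a monodromy $\varrho$ with values in $1+\kappa\mathcal A[[\kappa]]$, independent of $\delta$ and of the moduli. Twisted cycles for such monodromies are discussed in \cite{CMT}.

\begin{defx}
A \emph{contour} is an $n$-cycle $c$ in the configuration space of $n$ points on $C$ minus a point, with coefficients in the local system $\mathcal A[[\kappa]]$ defined by $\varrho$. Put $W=p\tau p/2$ and
$$
\HH=\Omega_U^{3g-3}[p]\,e^W\big/\,d\big(\Omega_U^{3g-4}[p]\,e^W\big).
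$$
Choose projections $\mathrm{pr}_\delta:\mathfrak M_\delta\to U$. The \emph{period} of $c$ is
$$
\Pi(c)=\sum_{\delta\ \mathrm{even}}\mathrm{pr}_{\delta*}\int_c\mathcal F_\delta\ \in\ \HH[[\kappa]].
$$
\end{defx}

The period does not depend on the projections. Indeed, two projections are joined by a path $\mathrm{pr}_t^*x^j=x^j+t\eta^j$ with $\eta^j$ nilpotent, and for any volume form $\beta$
\begin{equation}\label{proj}
\frac{d}{dt}\,\mathrm{pr}_{t*}\beta=-\sum_j\frac{\partial}{\partial x^j}\,\mathrm{pr}_{t*}(\eta^j\beta).
\end{equation}

\subsection{Free Fields}
Given points $y$ of a curve with local coordinates and Fock modules $M_y$, a \emph{block} is a functional on $\bigotimes M_y$ satisfying the Ward identities. We use three standard facts \cite{KNTY,FBZ,VV}.

\smallskip\noindent(F1) A block extends uniquely to further points carrying the vacuum module. Its correlation functions are meromorphic and obey the operator product expansions. In particular, the residues of a current add up to zero.

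\smallskip\noindent(F2) Suppose that a block is unique up to a scalar. Its derivative along the deformation that reglues a disc by $w^{m+1}\partial_w$ is its composition with $L_m$, plus a scalar multiple of the block. For bosons $\phi$ we prescribe $\oint_{A_I}\partial\phi=2\pi ip_I$ and take $e^{p\tau p/2}$ times the Wick expectation. The scalar is then independent of $p$.

\smallskip\noindent(F3) Let a complex fermion have charges $q_a\in\frac12\mathbb Z$ at points $x_a$, with $\sum q_a=0$. Put further infinitesimal charges at auxiliary points. The correlation functions of the $U(1)$ current are generated by a theta function, evaluated at the Abel image of the divisor of all charges, times prime forms raised to the products of the charges. The characteristic is half-integral and is fixed by the monodromy of the fermion.

\section{The Amplitude in Light-Cone Coordinates}\label{lc}

\subsection{A Choice of Loop Momenta}\label{choice}
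Put $P=\sum p_I\varphi_I$. By Rauch's formula, $dW$ is a constant multiple of the quadratic differential $P\cdot P$. Let $\N=\{P\cdot P=0\}\subset H^0(C,K)\otimes\C^{10}$. It is irreducible by Lemma \ref{ci}.

Let $\Sp^\pm$ be the half-spin representations of $\mathfrak{so}_8$ with their invariant forms, and let $\gamma(x)$ be Clifford multiplication, with $\gamma(x)^2=x\cdot x$. Consider
$$
m(p):\Sp^+\oplus\Sp^-\to(\Sp^+)^g,\qquad \zeta=(u,v)\mapsto\big(p_I^+u+\gamma(p_I^\perp)v\big)_I .
$$
Let $g'=\min(g,4)$. Take $p_1^+=1$, let $p_2,\dots,p_{g'}$ be a basis of an isotropic subspace of $\C^8$, and set all other components to zero. This is a point of $\N$. The operators $\gamma(p_2),\dots,\gamma(p_{g'})$ have a common kernel of dimension $2^{4-g'}$ in $\Sp^-$. So $m(p)$ has rank
$$
r=12\ \ (g=2),\qquad r=14\ \ (g=3),\qquad r=15\ \ (g\geq4)
$$
there. In orthonormal bases, choose an $r\times r$ minor of $m(p)$ that does not vanish on $\N$. Let $f$ be its product with its image under a reflection of $\C^8$. By irreducibility there is $P_0\in\N$ such that $f(P_0)\neq0$ and $P_0^+$ has simple zeros.

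Let $\oo_0$ be the ring of holomorphic germs on $U\times\C^g$ at $(C,p_0^+)$, and put
$$
\R=\oo_0[p^\perp,p^-,f^{-1}],\qquad \deg p^\perp=1,\quad\deg p^-=2 .
$$
Define $\HH_\R$ like $\HH$, with coefficients in $\R$. By Lemma \ref{pure}, \emph{the map $\HH\to\HH_\R$ is injective}. So we may compute in $\HH_\R$, and by \eqref{proj} we may use projections that depend on $p^+$. They commute with $\mathcal A$, which involves only $p^\perp$.

\subsection{The Coordinates}
The differential $\nu=P^+$ has simple zeros $x_1,\dots,x_N$. Let $\rho$ be its primitive, and write $\rho=t_a+w_a^2/2$ near $x_a$. Put $b=\tau p^+$. For fixed $p^+$, the periods $b_I$ and $t_a-t_1$ are coordinates on $U$. Write $db\,dt$ for their volume form.

Take the split super Riemann surface of $(C,\delta)$. At each $x_a$ reglue a disc with coordinates $z|\vartheta$ by the superconformal map
\begin{equation}\label{glue}
w=z+\vartheta\xi_a/z,\qquad\theta=\vartheta+\xi_a/z,
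\end{equation}
with $\xi_a$ odd. If $L^2=K$ is the theta characteristic, the odd Kodaira-Spencer map has kernel $H^0(L^{-1}(\sum x_a))=H^0(L)=0$. Hence $(b,t|\xi)$ are coordinates on $\mathfrak M_\delta$. On the new disc $\rho=t_a+z^2/2+\vartheta\xi_a$ is regular. So $d\rho$ remains holomorphic, and
\begin{equation}\label{exactb}
\hat\tau p^+=b .
\end{equation}

Let $C^\circ$ be the complement of an open disc containing all the $x_a$. After an isotopy, the cycles $A_I$ and any finite order of a given contour lie over $C^\circ$. At $z_i\in C^\circ$ we use the local coordinate $\rho-\rho(z_i)$. For a marked point $y$ we put
$$
(\rho_y,L_y)=(t_a,L_{-2})\ \text{ if }y=x_a,\qquad(\rho_y,L_y)=(\rho(z_i),L_{-1})\ \text{ if }y=z_i .
$$

\subsection{An Expression for $\mathcal F_\delta$}
Let $\langle\cdot\rangle_\delta$ be the Wick expectation of eight free superfields $\phi+\theta\psi$ on the split surface, with loop momenta $p^\perp$. Write $\alpha_j$ for the modes of $\partial\phi$ and $|k\rangle$ for the Fock vacuum of momentum $\kappa k$. Let $Z_\delta$ be the value of $\Psi_\delta/(db\,dt\,[d\xi])$ at $\xi=0$, and put
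\begin{gather*}
\T_\delta=Z_\delta\,e^{p^\perp\tau p^\perp/2}\langle\cdot\rangle_\delta,\qquad\Upsilon=\alpha_{-1}\cdot\psi_{-1/2}|0\rangle,\\
V_i=\big(\epsilon_i\cdot\alpha_{-1}+\kappa\,(k_i\cdot\psi_{-1/2})(\epsilon_i\cdot\psi_{-1/2})\big)|k_i\rangle .
\end{gather*}

\begin{prop}\label{lcprop}
Up to a sign independent of $\delta$, the Berezin integral of $\mathcal F_\delta$ over the $\xi_a$ and $\theta_i$ is
\begin{equation}\label{lcform}
e^{p^-\cdot b}\,db\,dt\,\prod_id(\rho_{z_i}-t_1)\;\T_\delta(\Upsilon^{\otimes N}\otimes V_1\otimes\dots\otimes V_n).
\end{equation}
Moreover, at fixed $p$ and $b$,
\begin{equation}\label{flat}
\partial\T_\delta/\partial\rho_y=\T_\delta\circ L_y .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{exactb}, the longitudinal directions contribute $e^{p^-\cdot b}$. For the transverse ones, insert $\prod_a(1+\xi_aG(x_a))$ on the split surface, where $G=\psi\cdot\partial\phi$. This is the exponential of a quadratic form, so it produces a new Gaussian expectation.

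By \eqref{glue}, a function $\phi+\theta\psi$ extends over the reglued disc exactly when $\phi$ and $\psi$ have polar parts $-\xi_a\psi(0)/w$ and $-\xi_a\partial\phi(0)/w$. The values at $0$ refer to the regular parts. These are exactly the poles created by contraction with the insertion. The $A$-periods are unchanged. So the new mean and covariance are those of the reglued surface.

Differentiating in $p_I$ inserts $\oint_{B_I}\partial\phi$. Hence the total mass of the new expectation is $e^{p^\perp\hat\tau p^\perp/2}$ times its value at $p=0$. That value is the Gaussian determinant $\ber(1-\Xi\mathcal C)^{-4}$, in the notation of Appendix \ref{appB}. By Lemma \ref{local}, this determinant is the whole dependence of $\Psi_\delta/(db\,dt\,[d\xi])$ on $\xi$. Integrating over $\xi_a$ inserts $\Upsilon$ and integrating over $\theta_i$ inserts $V_i$. This gives \eqref{lcform}.

Equation \eqref{flat} is clear for $y=z_i$. For $y=x_a$ it holds up to a scalar by (F2). The same Gaussian formula, with the stress tensor $T$ in place of $G$, and Lemma \ref{local} give $\partial\log Z_\delta/\partial t_a=\langle T(x_a)\rangle_\delta$ at $p=0$. So the scalar is zero.
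\end{proof}

\section{The Sum over Spin Structures}\label{spin}

\subsection{The Green-Schwarz Block}
Consider a fermion $S$ with values in $\Sp^+$ such that $S/\sqrt\nu$ is single valued. At $z_i$ it acts on a Neveu-Schwarz module. At $x_a$ it acts on a Ramond module with ground states $\C^8\oplus\Sp^-$. The $\Sp^+$-valued functions that are regular away from the marked points form a maximal isotropic subspace for the pairing $\sum_y\operatorname{res}_y(h\cdot h')\nu$. So there is a unique block up to a scalar. Let $\T_+$ be its product with the bosonic block.

By triality, the even parts of the Fock spaces of $\psi$ and of $S$ are the same vertex algebra, generated by the $\mathfrak{so}_8$ currents at level one. The odd part of the Fock space of $\psi$ is the half of the Ramond module that is generated by $\C^8$. We compare $\T_+$ with the $\T_\delta$ on these modules, which contain the $V_i$ and $\Upsilon$. Let $\T_-$ be $\T_+$ composed with a reflection acting on $\psi$. Blocks are $SO(8)$-invariant, so the choice of reflection does not matter.

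\subsection{Comparison of the Blocks}

\begin{prop}\label{gso}
One can normalize $\T_+$ so that $\sum_{\delta\ \mathrm{even}}\T_\delta=\T_++\T_-$. It then satisfies \eqref{flat}.
\end{prop}

\begin{proof}
Put weight vectors of weights $(\pm1,0,0,0)$ at the $x_a$, with total weight zero. A block of the current algebra is determined by the correlation functions of these vectors with Cartan currents. Indeed, suppose that those vanish. A pair of opposite root currents has an operator product expansion in Cartan currents, so the correlation functions with any number of such pairs vanish too. Their residues at the $x_a$ generate all vectors of total weight zero.

By (F3), up to common prime forms, these correlation functions are generated by a function of $\mathbf z\in(\C^g)^4$. For $\langle\cdot\rangle_\delta$ it is $\pm\theta[\delta](0)^{-4}\prod_j\theta[\delta](\mathbf z_j)$. For $\T_+$ it is a nonzero multiple of $\prod_j\theta[\delta_0](\mathbf z'_j)$. Here the $\mathbf z'_j$ are the spinor weights $\frac12(\mathbf z_1\pm\mathbf z_2\pm\mathbf z_3\pm\mathbf z_4)$ with an even number of minus signs. The four complex fermions have the same charges and the same monodromy, so $\delta_0$ is independent of $j$. Riemann's identity reads
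$$
\prod_j\theta[\delta_0](\mathbf z'_j)=2^{-g}\sum_{\text{all }\delta}\pm\prod_j\theta[\delta](\mathbf z_j).
$$
The reflection $\mathbf z_4\mapsto-\mathbf z_4$ changes the sign of the terms with $\delta$ odd. Therefore
$$
\T_++\T_-=\sum_{\delta\ \mathrm{even}}c_\delta\T_\delta,\qquad c_\delta=\pm c_0\,\theta[\delta](0)^4/Z_\delta,\quad c_0\neq0 .
$$
The $\T_\delta$ are linearly independent, as their generating functions transform by different characters under lattice translations of $\mathbf z_1$. The signs of the frames $\sqrt{dw_a}$ cancel between $Z_\delta$ and $\langle\cdot\rangle_\delta$. The remaining choices affect all $\delta$ alike. So $c_\delta/c_{\delta'}$ is a well defined function of $(C,\nu,\delta,\delta')$, where $C$ is any curve without a vanishing even theta constant. We claim that it equals $1$.

First, it is independent of the $t_a$. This is because each $\T_\delta$ satisfies \eqref{flat}, while $\T_++\T_-$ satisfies it up to a scalar by (F2).

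Second, its square is independent of $\nu$. In $Z_\delta/Z_{\delta'}$, the differential $\nu$ enters only through $[d\xi]$. That factor is the determinant of the restriction $H^0(L^3)\to L^3|_D$ to the divisor $D$ of $\nu$. The restriction is an isomorphism for every canonical divisor $D$, because $H^0(L)=0$. The square of $\det(L^3|_D)$ does not depend on $L$. So the squared ratio is a regular function on the projective space $|K|$, and is constant there.

The vector $\partial/\partial t_a$ is the Schiffer variation at $x_a$. As $\nu$ varies, these span the tangent space to moduli. Hence $c_\delta/c_{\delta'}$ is locally constant. The group $Sp_{2g}(\mathbb F_2)$ is doubly transitive on even characteristics, so the ratio is a single nonzero number for all pairs $\delta\neq\delta'$. Using three characteristics, this number equals its own square. This proves the claim.

Now rescale $\T_+$ so that every $c_\delta=1$. The scalar in (F2) is the same for $\T_+$ and $\T_-$, and it vanishes for their sum.
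\end{proof}

\section{Supersymmetry and the Order of Vanishing}\label{susy}

\subsection{The Supercharges}
For $\zeta=(u,v)\in\Sp^+\oplus\Sp^-$, the current $(u+\gamma(\partial\phi)v)\cdot S\,d\rho$, written in the coordinate $\rho$, is single valued. Let $Q_{y,\zeta}$ be its residue at $y$.

If $v\cdot v=1$, then $x\mapsto\gamma(x)v$ is an isometry $\C^8\to\Sp^+$. It turns $S$ into eight fermions $\psi'$, and the current of $v$ into their supercurrent $G'=\psi'\cdot\partial\phi$. Thus $Q_v$ is $G'_{-1/2}$ at $z_i$ and $G'_{-1}$ at $x_a$. Likewise $Q_u$ is $u\cdot S_{1/2}$ at $z_i$ and $u\cdot S_1$ at $x_a$. Hence, with $v^2=v\cdot v$ and with $k_y=0$ at the $x_a$,
\begin{equation}\label{alg}
Q_{y,\zeta}^2=v^2L_y+\kappa\,u\cdot\gamma(k_y)v .
\end{equation}

Let $\Sigma_v$ be the Ramond ground state $v\in\Sp^-$ at $x_a$. The zero modes of $S$ act by triality. So, normalizing $\Sigma_v$ suitably, $Q_\zeta\Sigma_v=v^2\Upsilon$. Applying $Q_\zeta$ again and using \eqref{alg} for $v^2\neq0$, we get
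\begin{equation}\label{int}
Q_\zeta\Sigma_v=v^2\Upsilon,\qquad Q_\zeta\Upsilon=L\Sigma_v .
\end{equation}

\subsection{The Massless Multiplet}
Fix one external state and drop its index. We identify its Fock module with the module $M$ of momentum zero, so that $L=L^0+\kappa k\cdot\alpha_{-1}$ and $Q_v=Q_v^0+\kappa\gamma(k)v\cdot S_{-1/2}$. Call a vector \emph{integral} if it lies in $M[\kappa^{1/2}]$. Let $d\rho$ be an odd variable, let $\iota=\partial/\partial(d\rho)$, and put
$$
\mathsf d(\zeta)=d\rho\,L+Q_\zeta-v^2\iota,\qquad\text{so that}\qquad\mathsf d(\zeta)^2=\kappa\,u\cdot\gamma(k)v .
$$

\begin{lem}\label{mult}
There are a $17$-dimensional space $\mathsf M$, a vector $\chi_0\in\mathsf M$, and integral vectors $V(\chi)$, $Y_\zeta(\chi)$, linear in $\chi\in\mathsf M$ and in $\zeta$, such that $\mathbb V(\chi)=d\rho\,V(\chi)+Y_\zeta(\chi)$ satisfies
$$
\mathsf d(\zeta)\,|k\rangle=\kappa\,\mathbb V(\chi_0),\qquad
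\mathsf d(\zeta)\,\mathbb V(\chi)=-\kappa^{1/2}\,\mathbb V(q_\zeta\chi)+\beta_\zeta(\chi)\,|k\rangle .
$$
Here $q_\zeta$ is linear and $\beta_\zeta$ is quadratic in $\zeta$, and both are polynomial in $\kappa^{1/2}$. The map $V$ is injective over $\C(\kappa^{1/2})$, and $V_i=V(\chi_i)$ for some $\chi_i\in\mathsf M$.
\end{lem}

\begin{proof}
Choose $v_1,\dots,v_4\in\Sp^-$ spanning a complement to $\ker\gamma(k)$. For $J\subset\{1,2,3,4\}$, let $Q_J$ be the ordered product of the $Q_{v_j}$ with $j\in J$. The vector $|k\rangle$ is killed by all $Q_u$ and by the $Q_v$ with $\gamma(k)v=0$. Work over $\C(\kappa^{1/2})$ modulo the image of $L$. By \eqref{alg}, the sixteen vectors $\kappa^{-|J|/2}Q_J|k\rangle$ are then a basis of an irreducible Clifford module, on which $Q_\zeta$ is $\kappa^{1/2}$ times a constant matrix.

For $J$ nonempty, $Q_J|k\rangle$ is divisible by $\kappa$. Its coefficient of $\kappa$ is linear in the oscillators and has level $|J|/2$. For $|J|=3,4$ this coefficient is therefore $L^0a_J$ for some $a_J\in M$. Put $a_J=0$ for the other $J$, and define
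$$
V(\chi_J)=\kappa^{-|J|/2}\big(Q_J|k\rangle-\kappa La_J\big),\qquad V(\chi_0)=\kappa^{-1}L|k\rangle .
$$
These seventeen vectors are integral, and those with $|J|$ odd are divisible by $\kappa^{1/2}$. We claim that
\begin{equation}\label{QV}
Q_\zeta V(\chi)=\kappa^{1/2}V(q_\zeta\chi)+LY_\zeta(\chi)
\end{equation}
with $Y$ and $q$ integral. For $\chi_0$ take $Y_\zeta=\kappa^{-1}Q_\zeta|k\rangle$ and $q_\zeta\chi_0=0$. For $\chi_J$, the equation holds with the constant matrix above and some $Y$, and $LY$ is integral. Since $L^0$ is injective in positive level, only the component of $Y$ along $|k\rangle$ can fail to be integral. This component occurs only for $|J|$ odd. In that case its image under $L$ is an integral multiple of $\kappa^{1/2}V(\chi_0)$, and we absorb it into $q_\zeta$.

Apply $Q_\zeta$ to \eqref{QV} and use \eqref{alg}. This gives
$$
L\big(Q_\zeta Y_\zeta+\kappa^{1/2}Y_\zeta q_\zeta-v^2V\big)=\kappa\,V\circ\big(u\cdot\gamma(k)v-q_\zeta^2\big).
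$$
The $V(\chi_J)$ are independent modulo $L$, so the right side takes values along $V(\chi_0)$. As $L$ is injective for $\kappa\neq0$, the bracket on the left is $\beta_\zeta|k\rangle$ with $\beta_\zeta$ integral. The two formulas of the lemma follow.

For the last assertion we may assume by linearity that $\epsilon$ is null. The kernel of $\gamma(k)\gamma(\epsilon)$ on $\Sp^-$ then has dimension at least six, so it contains a unit vector $v'$. We have $\gamma(\epsilon)v'=\gamma(k)v$ for some $v$. With $\psi'$ defined by $v'$,
$$
\kappa^{-1}Q_{v'}Q_v|k\rangle=\big(\epsilon\cdot\alpha_{-1}+\kappa\,(k\cdot\psi'_{-1/2})(\epsilon\cdot\psi'_{-1/2})\big)|k\rangle .
$$
The element $k\wedge\epsilon\in\mathfrak{so}_8$ kills $v'$, so it commutes with the isometry defined by $v'$. Thus the bilinear term is the current of $k\wedge\epsilon$, and the right side is $V_i$. The left side is a constant combination of $V(\chi_0)$ and the $V(\chi_J)$ with $|J|=2$.
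\end{proof}

\subsection{Supercharges Through the Handles}
For $\mathbf s$ in our orthonormal basis of $\Sp^+$, put
$$
\Theta_{I,\mathbf s}=\frac1{2\pi i}\oint_{A_I}\mathbf s\cdot S\,d\rho .
$$
Distinct $\Theta$'s anticommute. Integrating $Q_\zeta(\mathbf s\cdot S)=\mathbf s\cdot(u+\gamma(\partial\phi)v)$ over $A_I$ shows that $Q_\zeta\Theta_{I,\mathbf s}$ is the $(I,\mathbf s)$ component of $m(p)\zeta$.

Let $\Theta_l=\Theta_{I_l,\mathbf s_l}$, for $1\leq l\leq r$, correspond to the rows of the minor chosen in Section \ref{choice}. Restrict $\zeta$ to the $r$-dimensional space given by its columns. Introduce odd variables $\sigma_l$ and put
$$
\mathbb T=\T_+\big(e^{\sum\sigma_l\Theta_l}\,\cdot\,\big),\qquad\mathsf k(p)=\sum_l\sigma_l\,(m(p)\zeta)_l .
$$
The residue theorem gives $\mathbb T\circ(\sum_yQ_{y,\zeta}-\mathsf k(p))=0$.

We now fix $p$ and $b$ and consider differential forms in all the $\rho_y$. This includes one redundant direction, the additive constant in $\rho$. Let $\iota$ be contraction with that direction, so that $\iota\,d\rho_y=1$. All our forms are invariant along it. By \eqref{flat} and the residue theorem,
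$$
\mathbb T\circ\mathsf D=(d-v^2\iota)\circ\mathbb T,\qquad
\mathsf D=d-\mathsf k(p)+\sum_y\big(d\rho_yL_y+Q_{y,\zeta}\big)-v^2\iota .
$$

The functional $\mathbb T$ has more monodromy than $\varrho$. When $z_i$ goes around $B_I$, it drags the cycle $A_I$ along. This replaces $p_I$ by $p_I+\kappa k_i$, and $\Theta_{I,\mathbf s}$ by $\Theta_{I,\mathbf s}-Q_{z_i,\mathbf s}$. We remove the second effect by a gauge transformation.

The family of curves is holomorphically trivial near $C^\circ$, which has a Stein neighborhood. On $C^\circ$ choose multivalued holomorphic functions $h_I$ that increase by $\delta_{IJ}$ along $B_J$ and are unchanged along $A_J$. Put
\begin{gather*}
\mathsf g=\sum_{i,l}h_{I_l}(z_i)\,\sigma_l\,Q_{z_i,\mathbf s_l},\qquad
\hat p_I=p_I+\kappa\sum_ih_I(z_i)k_i,\\
\zeta_i=\zeta+\sum_ldh_{I_l}(z_i)\,\sigma_l\,\mathbf s_l .
\end{gather*}
Then $\mathbb Te^{\mathsf g}$ has monodromy $\varrho$. Multiplication by a function of $\hat p$ preserves the forms with this monodromy. By \eqref{alg}, $e^{-\mathsf g}\mathsf De^{\mathsf g}$ is obtained from $\mathsf D$ by replacing $\mathsf k(p)$ with $\mathsf k(\hat p)$, and $\zeta$ with $\zeta_i$ at the point $z_i$.

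\subsection{A Koszul Complex}
Let $\mathsf C=\bigotimes_i(\mathsf M_i\oplus\C|k_i\rangle)$. Lemma \ref{mult} lets $\mathsf d_i(\zeta_i)$ act on the $i$th factor by a finite matrix. The operator
\begin{equation}\label{tot}
d-\mathsf k(\hat p)+\sum_i\mathsf d_i(\zeta_i)
\end{equation}
has square zero. Indeed, its square is $-d\mathsf k(\hat p)+\kappa\sum_iu_i\cdot\gamma(k_i)v$, where $\zeta_i=(u_i,v)$. The terms containing $dh$ cancel, and $\sum k_i=0$.

Let $\mathcal K$ be the space of linear maps from $\mathsf C$ to holomorphic forms with monodromy $\varrho$, in the variables $t_a-t_1$ and $z_i\in C^\circ$. Their coefficients are power series in $\kappa^{1/2}$, are polynomial in $\zeta$ and $\sigma$, and depend on the remaining parameters through $\R e^{p^\perp\tau p^\perp/2}$. The differential of $\mathcal K$ dual to \eqref{tot} has the form
$$
\mathbb D=d+\mathsf k(\hat p)-\mathsf d^* .
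$$
Define $\Phi\in\mathcal K$ by
$$
\Phi(\chi)=\iota\,\mathbb Te^{\mathsf g}\Big(\bigotimes_a(dt_a\Upsilon+\Sigma_v)\otimes\bigotimes_i\mathbb W_i\Big),
$$
where $\mathbb W_i$ is $\mathbb V$ of the $i$th factor of $\chi$, evaluated at $\zeta_i$, or is $|k_i\rangle$. By \eqref{int}, the operator $dt_aL+Q_\zeta-v^2\iota$ kills $dt_a\Upsilon+\Sigma_v$. Also $\iota(d-v^2\iota)=-d\iota$ on invariant forms. Hence $\mathbb D\Phi=0$.

Give each of $\kappa^{1/2}$, $\zeta$ and $\sigma$ order one. Let $\mathcal K_j$ consist of the elements of total order at least $j$.

\begin{prop}\label{kos}
Every cocycle of $\mathcal K$ is cohomologous to an element of $\mathcal K_r$.
\end{prop}

\begin{proof}
The chosen $r\times r$ block of $m(\hat p)$ is invertible over our coefficients. Let $(m^{jl})$ be its inverse, and put
$$
\mathsf H=\sum_{j,l}m^{jl}\,\frac{\partial}{\partial\zeta^j}\frac{\partial}{\partial\sigma_l}.
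$$
The anticommutator of $\mathsf H$ with $\mathsf k(\hat p)$ is the operator $\mathsf n=r-\deg_\sigma+\deg_\zeta$. Write
$$
\mathsf N=\mathbb D\mathsf H+\mathsf H\mathbb D=\mathsf n+\mathsf e .
$$
The operator $\mathsf H$ lowers the order by at most two. By Lemma \ref{mult}, $\mathsf d^*$ raises it by at least two. The anticommutator of $d$ with $\mathsf H$ is divisible by $\kappa$, because $d\hat p$ is. So $\mathsf e$ preserves every $\mathcal K_j$.

Each term of $\mathsf e$ either is divisible by $\kappa^{1/2}$ or comes from $\beta$. The terms coming from $\beta$ change the number of factors $|k_i\rangle$, always in the same direction. Thus $\mathsf e$ is strictly triangular on $\mathcal K/\mathcal K_r$ for a finite filtration that $\mathsf n$ preserves.

On this quotient $\deg_\sigma<r$ and $\deg_\zeta<r$, so the eigenvalues of $\mathsf n$ lie in $\{1,\dots,2r\}$. Therefore some power of $\prod_{j=1}^{2r}(1-\mathsf N/j)$ maps $\mathcal K$ into $\mathcal K_r$. It acts as the identity on cohomology, since $\mathsf N$ is null-homotopic.
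\end{proof}

\subsection{The Non-Renormalization Theorem}
Apply Proposition \ref{kos} to $\Phi$, set $\zeta=\sigma=0$, and evaluate on $\chi_1\otimes\dots\otimes\chi_n$. At $\zeta=\sigma=0$ the operators $\mathsf d_i$ kill this vector, so $\mathbb D$ becomes $d$. Multiply by $e^{p^-\cdot b}db$. We find that the form \eqref{lcform}, with $\T_+$ in place of $\T_\delta$, is $\kappa^{r/2}$ times a form with monodromy $\varrho$, plus the differential of such a form. Reflecting $p^\perp$, $k$ and $\epsilon$ gives the same for $\T_-$.

Now integrate over a contour $c$. By Stokes' theorem and Propositions \ref{lcprop} and \ref{gso}, the image of $\Pi(c)$ in $\HH_\R[[\kappa]]$ has no term of order less than $r/2$. It contains only integral powers of $\kappa$, and $\HH\to\HH_\R$ is injective. We have proved the following.

\begin{thm}\label{main}
Let $C$ be a curve of genus $g\geq2$ with no vanishing even theta constant and, if $g\geq3$, with no involution. For any number $n\geq4$ of massless Neveu-Schwarz states with $k_i,\epsilon_i\in\C^8$, and for every contour $c$,
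$$
\Pi(c)\in\begin{cases}\kappa^6\,\HH[[\kappa]]&\text{if }g=2,\\ \kappa^7\,\HH[[\kappa]]&\text{if }g=3,\\ \kappa^8\,\HH[[\kappa]]&\text{if }g\geq4.\end{cases}
$$
\end{thm}

For four states, the order in genus two agrees with the formula of \cite{DP2}. The order in genus three agrees with the pure spinor calculation of \cite{GM}.

\section{The Case of Four States in Genus at Least Four}\label{sharpsec}

Let $n=4$ and $g\geq4$, and let $C$ be general. We show that the bound $8$ is attained. Propositions \ref{lcprop} and \ref{gso} and Lemma \ref{pure} hold for any homogeneous $f$ and any $P_0\in\N$ such that $f(P_0)\neq0$ and $P_0^+$ has simple zeros. We now make a special choice.

\subsection{A Solution of the Scattering Equations}
By Brill-Noether theory \cite{ACGH}, there is a line bundle $F$ of degree $g-1$ such that $|F|$ and $|K-F|$ are both pencils without base points. Choose bases $a_1,a_2$ and $a_1',a_2'$ of their sections such that $a_1a_1'$ has simple zeros. Let $e_\pm\in\C^8$ be null vectors with $e_+\cdot e_-=1$. Let $e$ lie in a nondegenerate $\C^3$ orthogonal to them. Put
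$$
P_0^+=a_1a_1',\qquad P_0^\perp=a_1a_2'\,e_++a_2a_1'\,e_-+a_1a_1'\,e .
$$
Then $P_0^\perp\cdot P_0^\perp$ is divisible by $P_0^+$ with holomorphic quotient. This determines $P_0^-$ with $P_0\in\N$. Put
$$
\ell=p_1^+p_2^\perp-p_2^+p_1^\perp,\qquad\ell'=p_3^+p_4^\perp-p_4^+p_3^\perp .
$$
At $P_0$ these vectors lie in the plane of $e_\pm$. The differentials $a_1a_1'$, $a_1a_2'$, $a_2a_1'$ are linearly independent. So after a general change of the $A$-cycles in $SL_g(\mathbb Z)$, neither $\ell$ nor $\ell'$ is null at $P_0$.

We use all sixteen supercharges and the sixteen operators $\Theta_{1,\mathbf s},\Theta_{2,\mathbf s}$. The corresponding minor of $m(p)$ is, up to sign, $f=(\ell\cdot\ell)^4$.

Choose general momenta $k_i$ in the above $\C^3$, with $e\cdot k_i\neq0$. Let $t_8(\epsilon_1,\dots,\epsilon_4)$ be the coefficient of $\xi_1\xi_2\xi_3\xi_4$, for commuting variables $\xi_i$, in the Pfaffian of $\sum\xi_i\gamma(k_i)\gamma(\epsilon_i)$ on $\Sp^\pm$. This is the usual kinematic factor \cite[\S7.4]{GSW}. Write $s_j=k_1\cdot k_j$ and $\epsilon_{ij}=\epsilon_i\cdot\epsilon_j$. If the $\epsilon_i$ are orthogonal to all the momenta, $t_8$ is a nonzero constant times
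$$
s_3s_4\,\epsilon_{12}\epsilon_{34}+s_2s_4\,\epsilon_{13}\epsilon_{24}+s_2s_3\,\epsilon_{14}\epsilon_{23}.
$$
As polarizations we take the values of $(\ell,\ell,\ell',\ell')$ at $P_0$. For general momenta $t_8(\epsilon)\neq0$.

\subsection{The Contour}
Cut $C^\circ$ along the $A$-cycles. The resulting planar surface has two copies of each $A_I$ in its boundary. Choose four disjoint pairs of pants in it. The first two each surround a copy of $A_1$ and a copy of $A_2$, and the last two a copy of $A_3$ and a copy of $A_4$. Let $z_i$ run over the Pochhammer cycle of the $i$th pair of pants, divided by $\kappa$. The product is a contour $c$.

At $\kappa=0$ its $i$th factor is a nonzero multiple of
$$
\Gamma_i=(k_i\cdot p_1)A_2-(k_i\cdot p_2)A_1\quad(i=1,2),
$$
and similarly with $A_3,A_4$ for $i=3,4$. At $P_0$ the periods of $P^+$ over the $\Gamma_i$ vanish, and those of $P^\perp$ are nonzero multiples of $\ell,\ell,\ell',\ell'$.

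\subsection{The Leading Coefficient}
On the planar surface no $z_i$ crosses an $A$-cycle. So we may form the period $\Pi_+(\Theta;\chi)\in\HH_\R[[\kappa^{1/2}]]$ of \eqref{lcform} with $\T_+$ in place of $\T_\delta$, with external states $V(\chi)$, and with a monomial $\Theta$ in the $\Theta_l$ inserted. States in the image of $L$ give zero. We may therefore discard $\chi_0$, and $q_\zeta$ becomes the constant matrix in the proof of Lemma \ref{mult}.

By the residue theorem, \eqref{flat}, \eqref{int} and \eqref{QV}, the functional $\Pi_+$ kills the image of $Q_\zeta$. Here $Q_\zeta$ acts on the $\Theta_l$ by $m(p)$ and on $\chi$ by $\kappa^{1/2}q_\zeta$, summed over the four states. Use this sixteen times, with the combinations of the $\Theta_l$ dual to a basis of supercharges. For $\chi=\chi_1\otimes\dots\otimes\chi_4$ we get
\begin{equation}\label{dterm}
\Pi_+(1;\chi)=\pm\kappa^8f^{-1}\,\Pi_+\big(\Theta_1\cdots\Theta_{16};\,q_v^8\,q_u^8\,\chi\big),
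\end{equation}
where $q_u^8$ and $q_v^8$ are the products over bases of $\Sp^+$ and $\Sp^-$.

Two operators $q_u,q_{u'}$ send $\chi_i$ to a constant times $u\cdot\gamma(k_i)\gamma(\epsilon_i)u'$ times the state of level zero. So $q_u^8\chi$ is a nonzero multiple of $t_8(\epsilon)$ times the product of the four states of level zero. Applying $q_v^8$ gives a sum of products of total level four.

Set $\kappa=0$ in the last period of \eqref{dterm}. States with $|J|$ odd then vanish. A state of level $j=0,1,2$ contains at most $j$ factors $\partial\phi$. Counting also the $N$ factors $\Upsilon$ and the coefficients of the $\Gamma_i$, the result has degree at most $N+8$ in $\R$. We evaluate its part of degree $N+8$ at $P_0$. In this part every $\partial\phi$ is replaced by $P^\perp$.

A term with a state of level zero contains a factor $\oint_{\Gamma_i}P^+$, which vanishes at $P_0$. In the other terms all four levels equal one. The state $q_{v'}q_v$ of level one has period proportional to $\gamma(\oint_{\Gamma_i}P^\perp)v'\cdot\gamma(k_i)v$. So these terms add up to a nonzero multiple of
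$$
t_8(\epsilon)\;t_8(\ell,\ell,\ell',\ell')\;\Delta ,
$$
where $\Delta$ is the fermionic block evaluated on $\Theta_1\cdots\Theta_{16}$ and the ground states $P_0^\perp(x_a)\in\C^8$.

It remains to see that $\Delta\neq0$. The vector $P_0^\perp(x_a)$ is a nonzero multiple of $e_-$ at the zeros of $a_1$, and of $e_+$ at the zeros of $a_1'$. Such a ground state is a pure spinor, killed by the zero modes in $\ker\gamma(e_\mp)$. The block is a pure spinor as well. Consider the intersection of the two maximal isotropic subspaces that annihilate them. If it has dimension sixteen, then the pairing with sixteen linear insertions is a nonzero multiple of the determinant of those insertions on the intersection.

Here the intersection consists of the $\Sp^+$-valued functions with at most simple poles at the $x_a$ and residues in the respective kernels. The two kernels are complementary and four-dimensional. So its dimension is
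$$
4h^0(F)+4h^0(K-F)=16 .
$$
It contains the functions $u+\gamma(P_0^\perp)v/P_0^+$. On these the $\Theta_l$ have the matrix $m(p)$, with determinant $\pm f(P_0)\neq0$. Hence $\Delta\neq0$.

All our data lie in a nondegenerate five-dimensional subspace of $\C^8$, so they are fixed by a reflection. Thus $\T_-$ contributes the same value as $\T_+$. The coefficient of $\kappa^8$ in $\Pi(c)$ therefore has a representative whose part of highest degree does not vanish at $P_0\in\N$. By Lemma \ref{pure} it is not exact.

\begin{thm}\label{sharp}
Let $C$ be a general curve of genus $g\geq4$. There are a marking of $C$, four massless Neveu-Schwarz states and a contour $c$ such that the coefficient of $\kappa^8$ in $\Pi(c)$ is not zero in $\HH$.
\end{thm}

\appendix

\section{Two Results on the Scattering Equations}

\begin{lem}\label{ci}
Suppose that $g=2$, or that $g\geq3$ and $C$ has no involution. Then the $3g-3$ equations $P\cdot P=0$ define a reduced and irreducible complete intersection $\N$ in $H^0(K)\otimes\C^{10}$.
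\end{lem}

\begin{proof}
A nonzero $\xi\in H^0(K^2)^*$ defines a symmetric form on $H^0(K)$. Its rank $j$ is positive by Noether's theorem. Let $D_j$ be the set of $\xi$ of rank $j$. We claim that $\dim D_j\leq5j-1$. This is clear for $j=g$. Otherwise let $V$ be the kernel of $\xi$. The tangent space to $D_j$ annihilates the span $V^2$ of the products, so its dimension is at most $3g-3-\dim V^2$.

If $3j\geq g-1$, the bound $\dim V^2\geq2\dim V-1$ gives $g+2j-2\leq5j-1$. If $3j<g-1$, the map to $\mathbb P^{g-j-1}$ defined by $V$ has degree at most $(2g-2)/(g-j-1)<3$ onto its image. So it is birational. By Clifford's theorem the image has degree at least $2(g-j-1)$. Castelnuovo's lemma \cite[Ch.~III]{ACGH} then gives $\dim V^2\geq3\dim V-3$, and the tangent space has dimension at most $3j$. This proves the claim.

Write $P\cdot P=\sum_{a=1}^5P^aP'_a$ and project $\N$ to $(P^1,\dots,P^5)\in H^0(K)^5$. If $\sum P^aH^0(K)$ has codimension $c$ in $H^0(K^2)$, the fiber is a vector space of dimension $2g+3+c$. By the claim, the pairs consisting of $\xi\neq0$ and five elements of its kernel form a set of dimension at most $5g-1$. So the locus with a given $c\geq1$ has dimension at most $5g-1-c$. Its preimage in $\N$ has dimension at most $7g+2$.

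Every component of $\N$ has dimension at least $10g-(3g-3)=7g+3$. Hence the preimage of the locus $c=0$ is dense in $\N$. It is a vector bundle of total dimension $7g+3$, along which the equations have independent differentials. So $\N$ is an irreducible and generically reduced complete intersection, and is therefore reduced.
\end{proof}

\begin{lem}\label{pure}
Let $\R$ be as in Section \ref{choice}. If a top form with coefficients in $\R e^W$ is exact, its part of highest degree lies in the ideal generated by the components of $dW$. The map $\HH\to\HH_\R$ is injective.
\end{lem}

\begin{proof}
Let $A=\oo_U[p]$, and let $I\subset A$ be the ideal generated by the components of $dW$. By Lemma \ref{ci}, these form a regular sequence, and $A/I$ is flat over $\oo_U$ with integral special fiber. Filtering by powers of the maximal ideal of $\oo_U$ shows that $A/I$ is a domain.

The ring $\R$ is flat over $A$, so the Koszul complex of $dW$ over $\R$ is exact below the top degree. Evaluation at $P_0$ shows that $\R/I\R\neq0$. A nonzero flat algebra over a domain contains that domain. Hence $I\R\cap A=I$.

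After dividing by $e^W$, the differential is $\nabla=d+dW\wedge$, where $d$ has degree zero and $dW$ has degree two. Let $\beta=\nabla\eta$ be a nonzero top form over $\R$. If $\deg\eta+2>\deg\beta$, the highest part of $\eta$ is killed by $dW\wedge$, so it equals $dW\wedge\eta'$. Replacing $\eta$ by $\eta-\nabla\eta'$ lowers its degree. After finitely many steps $\deg\eta+2=\deg\beta$. The highest part of $\beta$ then lies in $I\R$.

If $\beta$ has coefficients in $A$, this part lies in $I$. Subtracting $\nabla$ of a form over $A$ therefore lowers the degree of $\beta$. Degrees in $A$ are nonnegative, so by induction $\beta$ is exact over $A$.
\end{proof}

\section{Regluing and the Super Mumford Isomorphism}\label{appB}

The lemma below is a concrete case of the compatibility of $\mu$ with the Neveu-Schwarz algebra, studied by Maxwell \cite{Max}. We give a direct proof.

Combine \eqref{glue} with the regluing $w=z+\varepsilon_a/z$, where $\varepsilon_a$ is even and $\varepsilon_a^2=\varepsilon_a\xi_a=0$. This changes $t_a$ to $t_a+\varepsilon_a$. Let $H=H_-\oplus H_+$ be the space of Laurent series in $w_a|\theta_a$ at all the $x_a$, split into polar and regular parts. The functions on the reglued discs form the graph of a finite rank map $\Xi:H_+\to H_-$, which kills constants.

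Let $\oo'$ be the space of functions on the complement of the $x_a$ that are single valued along the $A_I$ and have constant jumps along the $B_I$. Modulo constants, an element of $\oo'$ is determined by its polar part $h\in H_-$, which is arbitrary. Write $\mathcal Ch$ for its regular part. Thus $\mathcal C$ is given by the regular parts of the propagators.

\begin{lem}\label{local}
Under this regluing of a split surface, the function $\Psi_\delta/(db\,dt\,[d\xi])$ is multiplied by $\ber(1-\Xi\mathcal C)^{-4}$.
\end{lem}

\begin{proof}
For each $j$, the sheaves $\omega^j$ of the two surfaces agree away from the $x_a$. Their Berezinians of cohomology differ by the relative Berezinians of the two lattices at each $x_a$. The polar parts are a common complement to these lattices. They therefore identify the lines $\lambda_{j/2}$ of the two surfaces.

The generator $s$ is the canonical element attached to the isomorphism from $\oo'/\C$ to $H$ modulo the functions on the discs. In terms of $H_-$, this isomorphism is $1$ on the split surface and $1-\Xi\mathcal C$ on the reglued one. So $s$ is multiplied by $\ber(1-\Xi\mathcal C)^{-1}$.

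Next, let $\mathcal W\cong\omega^{-2}$ be the sheaf of superconformal vector fields. Applying a vector field to $\rho$ gives a map $\mathcal W\to\oo$. In the coordinate $\rho$ one sees that it is bijective away from the $x_a$. At $x_a$ it is injective, and its cokernel has basis $1|\vartheta$. We obtain
$$
0\to H^0(\oo)\to\bigoplus_a\langle1|\vartheta\rangle\to H^1(\mathcal W)\to H^1(\oo)\to0 .
$$
The middle map sends $1|\vartheta$ to $\partial_{t_a}|\partial_{\xi_a}$ up to sign, and the last map is the variation of $b$. Thus we get an isomorphism $\lambda_0\cong\lambda_{3/2}$ which, up to a constant, sends $s$ to $db\,dt\,[d\xi]$.

Since $\Psi_\delta$ is the image of $s^5$, it is enough to show that this isomorphism and the super Mumford isomorphism both commute with our identifications. The latter is built from Serre duality, a meromorphic section $t'$ of $\Pi\omega^{-1}$, and the canonical isomorphisms $B(\mathcal L|_D)\cong B(\mathcal L'|_D)$ along the divisor of $t'$. It does not depend on $t'$ \cite{Vor,FKP1}; see also \cite[\S2.2 and Appendix B]{Dir}. Choose $t'$ on the split surface so that it agrees to high order with the standard frame at each $x_a$. Use the same $t'$ on the reglued surface.

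All the maps involved, and the residue pairing, then agree for the two surfaces away from the $x_a$. So each discrepancy is a product of local factors. The factor at $x_a$ is a universal even function of $\varepsilon_a|\xi_a$ alone, equal to $1$ at the origin. It therefore has the form $1+c\,\varepsilon_a$. It is unchanged when $w_a$ is rescaled, while $\varepsilon_a$ has weight two. Hence $c=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} T.~Adamo, E.~Casali and D.~Skinner. Ambitwistor strings and the scattering equations at one loop. \emph{JHEP} 04:104, 2014.

\bibitem{ADP} K.~Aoki, E.~D'Hoker and D.~H. Phong. Unitarity of closed superstring theory. \emph{Nucl. Phys. B} 342, 1990.

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris. \emph{Geometry of Algebraic Curves I}. Springer, 1985.

\bibitem{Ber0} N.~Berkovits. Calculation of scattering amplitudes for the Neveu-Schwarz model using supersheet functional integration. \emph{Nucl. Phys. B} 276, 1986.

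\bibitem{Ber} N.~Berkovits. New higher-derivative $R^4$ theorems. arXiv:hep-th/0609006.

\bibitem{BG} J.~Bj\"ornsson and M.~B. Green. 5 loops in 24/5 dimensions. arXiv:1004.2692.

\bibitem{BK} G.~Bossard and A.~Kleinschmidt. Loops in exceptional field theory. \emph{JHEP} 01:164, 2016.

\bibitem{CMT} E.~Casali, S.~Mizera and P.~Tourkine. Monodromy relations from twisted homology. arXiv:1910.08514.

\bibitem{CDN} M.~Corr\^ea, R.~Donagi and S.~Noja. Supermoduli spaces are non-projected in every genus $g\geq3$. arXiv:2610.00490.

\bibitem{DP1} E.~D'Hoker and D.~H. Phong. Conformal scalar fields and chiral splitting on super Riemann surfaces. \emph{Comm. Math. Phys.} 125, 1989.

\bibitem{DP2} E.~D'Hoker and D.~H. Phong. Two-loop superstrings VI: Non-renormalization theorems and the 4-point function. \emph{Nucl. Phys. B} 715, 2005.

\bibitem{Dir} D.~J. Diroff. On the super Mumford form in the presence of Ramond and Neveu-Schwarz punctures. arXiv:1802.07865.

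\bibitem{Don} R.~Donagi. Spinor-valued measure on punctured supermoduli. arXiv:2612.13909.

\bibitem{DW} R.~Donagi and E.~Witten. Supermoduli space is not projected. \emph{Proc. Sympos. Pure Math.} 90, 2015.

\bibitem{DFS} P.~Dunin-Barkowski, I.~Fedorov and A.~Sleptsov. RNS superstring measure for genus 3. arXiv:2505.02950.

\bibitem{FKP1} G.~Felder, D.~Kazhdan and A.~Polishchuk. The moduli space of stable supercurves and its canonical line bundle. \emph{Amer. J. Math.} 145, 2023.

\bibitem{FKP2} G.~Felder, D.~Kazhdan and A.~Polishchuk. Superperiods and superstring measure near the boundary of the moduli space of supercurves. arXiv:2408.11136.

\bibitem{FBZ} E.~Frenkel and D.~Ben-Zvi. \emph{Vertex Algebras and Algebraic Curves}. Second edition, AMS, 2004.

\bibitem{GM} H.~Gomez and C.~R. Mafra. The closed-string 3-loop amplitude and S-duality. arXiv:1308.6567.

\bibitem{GG} M.~B. Green and M.~Gutperle. Effects of D-instantons. arXiv:hep-th/9701093.

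\bibitem{GKV} M.~B. Green, H.~Kwon and P.~Vanhove. Two loops in eleven dimensions. arXiv:hep-th/9910055.

\bibitem{GRV} M.~B. Green, J.~G. Russo and P.~Vanhove. Non-renormalisation conditions in type II string theory and maximal supergravity. \emph{JHEP} 02:099, 2007.

\bibitem{GSW} M.~B. Green, J.~H. Schwarz and E.~Witten. \emph{Superstring Theory}. Cambridge University Press, 1987.

\bibitem{GV} M.~B. Green and P.~Vanhove. Duality and higher derivative terms in M theory. arXiv:hep-th/0510027.

\bibitem{GK} J.~Greensite and F.~R. Klinkhamer. Superstring amplitudes and contact interactions. \emph{Nucl. Phys. B} 304, 1988.

\bibitem{Ish} N.~Ishibashi. Multiloop amplitudes of light-cone gauge string field theory for type II superstrings. arXiv:1810.03801.

\bibitem{KNTY} N.~Kawamoto, Y.~Namikawa, A.~Tsuchiya and Y.~Yamada. Geometric realization of conformal field theory on Riemann surfaces. \emph{Comm. Math. Phys.} 116, 1988.

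\bibitem{Man} S.~Mandelstam. Interacting-string picture of the fermionic string. \emph{Prog. Theor. Phys. Suppl.} 86, 1986.

\bibitem{Max} K.~A. Maxwell. The super Mumford form and Sato Grassmannian. arXiv:2002.06625.

\bibitem{RSV} A.~A. Rosly, A.~S. Schwarz and A.~A. Voronov. Geometry of superconformal manifolds. \emph{Comm. Math. Phys.} 119, 1988.

\bibitem{VV} E.~Verlinde and H.~Verlinde. Chiral bosonization, determinants and the string partition function. \emph{Nucl. Phys. B} 288, 1987.

\bibitem{Vor} A.~A. Voronov. A formula for the Mumford measure in superstring theory. \emph{Funktsional. Anal. i Prilozhen.} 22(2), 1988.

\end{thebibliography}

\end{document}
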